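# Conformal Invariants, Bäcklund Transform and Regular Positons of the Associated Camassa-Holm Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positons which the Bäcklund transform produces from a constant solution of the associated Camassa-Holm equation are singular. We determine exactly when regular positons exist. The cross-ratio of the limits of the Schwarzian variable at $x=\pm\infty$ defines a function $\tau$ of the energy, which is preserved by the flow and by every regular Darboux-Crum transform. For any admissible $\tau$, a countable set of positive energies is the set of positons of a global regular solution with invariant $\tau$ if and only if $\tau(s)/|s-E|$ is integrable near each of its points $E$. We also find the sharp bound for the eigenfunctions and show that every regular positon is created by a Bäcklund transform.

## 1 Introduction

Many integrable equations in 1+1 dimensions have a Schwarzian form, whose unknown $\phi$ is the ratio of two solutions of the Lax pair [1]. A different choice of these solutions changes $\phi$ by a Möbius transformation, so the equation involves only the conformal invariants $\phi_t/\phi_x$ and $\{\phi;x\}$, the Schwarz derivative. An example is the associated Camassa-Holm (ACH) equation [2, 3]

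$$U_t=-2p_x,\qquad U=-\frac{pp_{xx}-\frac12p_x^2+2}{2p^2}.\tag{1}$$

Ivanov [4] found its Schwarzian form

$$\{\phi;x\}_t+\frac4\lambda\Big(\frac{\phi_t}{\phi_x}\Big)_x=0\tag{2}$$

and expressed its Bäcklund transform (BT) through $\phi$. He also constructed positons, that is, solutions attached to energies in the continuous spectrum. These solutions have poles. The BT was later developed for the solitons and cuspons of the Camassa-Holm (CH) equation in [5, 6].

For the KdV equation, Matveev [7] asked whether a positon can be bounded. Rybkin [8] showed that it can. He inserted finitely many embedded eigenvalues into a potential which already has resonances there, assuming that the Jost solution and the reflection coefficient are continuous at these points. He also observed that the reflection at such points is total. Potentials with infinitely many embedded eigenvalues have long been known [9, 10], but those constructions do not prescribe the transmission coefficient.

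Here we give a necessary and sufficient condition, for all square integrable potentials and any number of positons. It involves a global conformal invariant $\tau$ of $\phi$, which for short-range potentials is the modulus of the transmission coefficient. The main result (Proposition 6) describes all possible pairs of $\tau$ and the point spectrum. The only restriction on the positon energies $E$ is

$$\int_{E-1}^{E+1}\frac{\tau(s)}{|s-E|}\,ds<\infty .\tag{3}$$

The closest earlier statement is due to Poltoratski and Remling [11, Theorem 1.2]. They showed that (3), with $\tau$ the indicator of a set, decides whether a measure reflectionless on that set can have an atom at $E$. Our proof of necessity follows their use of the Krein function. For sufficiency we must realize a general $\tau$ and a whole, possibly dense, set of eigenvalues by one square integrable potential, without creating other eigenvalues. The main tool for this is the theorem of Killip and Simon [12].

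## 2 The associated Camassa-Holm equation and its conformal invariant

Fix the background $h>0$ and put

$$\kappa=1/h,\qquad q=-U-\kappa^2,\qquad L=-\partial^2+q,\qquad E=-\kappa^2-1/\lambda .$$

Then (1) and its Lax pair become

$$q_t=2p_x,\qquad p_{xx}=2(q+\kappa^2)p-2r,\qquad r\equiv\frac{4-p_x^2}{4p},\tag{4}$$

$$LV=EV,\qquad V_t=\lambda\big(pV_x-\tfrac12p_xV\big).\tag{5}$$

**Definition 1.** A solution is *regular* if $p>0$ and $p-h$ is a continuous function of $t$ with values in $H^2(\mathbb R)$. It *carries a positon* of energy $E>0$ if $E$ is an eigenvalue of $L$.

For a regular solution $q\in L^2$. We recall some standard facts about such potentials [13]. The essential spectrum of $L$ is $[0,\infty)$. Every solution of $LV=EV$ satisfies

$$|V(x)|^2+|V_x(x)|^2\le C\int_I|V|^2\tag{6}$$

for any unit interval $I\ni x$, with $C$ depending only on $E$ and $\|q\|_2$. For $E>0$ and real $V\ne0$, the quantity $R^2=V_x^2+EV^2$ obeys $|(\log R^2)_x|\le|q|/\sqrt E$. Hence

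$$|\log R(x)-\log R(0)|\le C\sqrt{|x|}.\tag{7}$$

For $\operatorname{Im}E>0$ there are Weyl solutions $V_\pm$, which decay exponentially at $\pm\infty$. The Weyl functions $m_\pm=\pm V_\pm'(0)/V_\pm(0)$ are Herglotz functions, i.e. they map the upper half-plane to itself. The Green function of $L$ satisfies $G(0,0;E)=-1/(m_++m_-)$.

**Proposition 1.** *The map $p\mapsto q$ is a homeomorphism from $\{p>0:\ p-h\in H^2\}$ onto*
$$\mathcal O=\{q\in L^2:\ \inf\operatorname{spec}L>-\kappa^2\},$$
*with inverse $p=2G(x,x;-\kappa^2)$. Each such $p$ is the initial value of a unique regular solution, defined for all $t$. The eigenvalues of $L$ and the class of its spectral measure do not depend on $t$.*

*Proof:* Given $p$, the functions

$$\psi_\pm=\sqrt p\,\exp\Big(\mp\int_0^x\frac{dy}{p}\Big)\tag{8}$$

solve $L\psi=-\kappa^2\psi$. They are positive, decay at $\pm\infty$ respectively, and have product $p$ and Wronskian $2$. Hence $q\in\mathcal O$ and $p=2G(x,x;-\kappa^2)$.

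For the converse we argue as Killip and Visan [14], who used this flow for large $\kappa$. Let $q\in\mathcal O$ and $\mathcal R_q=(L+\kappa^2)^{-1}$. The form of $L+\kappa^2$ dominates the square of the $H^1$ norm. So $\mathcal R_0^{-1/2}\mathcal R_q\mathcal R_0^{-1/2}$ is bounded in terms of $\|q\|_2$ and the gap $\inf\operatorname{spec}L+\kappa^2$.

The Hilbert-Schmidt norm of $\mathcal R_0^{1/2}f\mathcal R_0^{1/2}$ is at most $C\|f\|_{H^{-1}}$ [14]. Apply this to the identity
$$\int f(p_1-p_2)\,dx=-2\operatorname{tr}\big(f\mathcal R_{q_1}(q_1-q_2)\mathcal R_{q_2}\big),$$
where $p_j$ is twice the diagonal Green function of $q_j$ at $-\kappa^2$. We obtain

$$\|p_1-p_2\|_{H^1}\le C\|q_1-q_2\|_2 .\tag{9}$$

In particular $p-h\in H^1$. The function $p$ is a positive product of two solutions with Wronskian $2$, so it satisfies the second equation in (4). This gives $p_{xx}\in L^1+L^2$. Therefore $p_x$ is bounded and $p_{xx}\in L^2$. The same steps give continuity in $H^2$.

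By (9), $q_t=2p_x$ is an ordinary differential equation in $L^2$, whose lifespan is controlled by $\|q\|_2$ and the gap. From (4) we get $r_x=-(q+\kappa^2)p_x$. Hence $\frac{d}{dt}\|q\|_2^2=4\int qp_x\,dx=0$.

For $\Psi=(V,V_x)^T$ the time part of (5) reads

$$\Psi_t=\begin{pmatrix}-\lambda p_x/2&\lambda p\\ \lambda r+p&\lambda p_x/2\end{pmatrix}\Psi .$$

Its compatibility with $LV=EV$ follows from (4) and the formula for $r_x$. The matrix is bounded in $x$, so on bounded time intervals

$$|\Psi(x,t)|\le C|\Psi(x,t')|\qquad\text{for all }x.\tag{10}$$

By (6) and (10), a solution which is square integrable at one end remains so. Thus the eigenvalues and the gap are constant, and the solution is global.

Finally, $\Psi(0,t)=T(t,E)\Psi(0,0)$, where $T$ is unimodular, analytic for $E\neq-\kappa^2$ and real for real $E$. The Weyl matrix $M$ of $L$ is the symmetrized product of the Cauchy data of $V_\pm$ divided by their Wronskian. So it evolves into $TMT^T$, and the class of its measure is unchanged. ∎

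Let $V_1,V_2$ solve (5) with Cauchy data $(1,0)$ and $(0,1)$ at $x=t=0$. Then $\phi=V_2/V_1$ solves (2). For $\operatorname{Im}E>0$ it has limits $\phi_\pm(E)$ as $x\to\pm\infty$, characterized by the square integrability of $V_2-\phi_\pm V_1$ at that end. By (10) these limits do not depend on $t$, and at $t=0$ we find $\phi_\pm=\mp1/m_\pm$. They have boundary values at almost every real $E$.

**Definition 2.** The *conformal invariant* of a solution is the function $\tau:\mathbb R\to[0,1]$ given almost everywhere by

$$\tau^2=\frac{|\phi_+-\bar\phi_+|\,|\phi_--\bar\phi_-|}{|\phi_+-\phi_-|^2}=\frac{4\operatorname{Im}m_+\operatorname{Im}m_-}{|m_++m_-|^2}.\tag{11}$$

This is the modulus of a cross-ratio, so real Möbius transformations of $\phi$ leave it unchanged. Consequently the last expression in (11) is the same for every base point $x$ and every time $t$. It vanishes for $E<0$. The quantity $\sqrt{1-\tau^2}$ is the generalized reflection coefficient of [15].

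## 3 The Bäcklund transform for regular solutions

Consider a Darboux-Crum transform with real parameters and a non-vanishing Wronskian, of any order and with any confluences [4]. It acts on the Cauchy data $(V,V_x)$ by a real matrix $D(x,E)$ which is polynomial in $E$. No such transform can change $\tau$.

**Proposition 2.** *Let $q,\tilde q\in L^2$. Suppose that a real matrix $D(x,E)$, polynomial in $E$ of fixed degree and with $\det D\not\equiv0$, maps solutions of $LV=EV$ to solutions of $\tilde L\tilde V=E\tilde V$. Then $\tilde\tau=\tau$.*

*Proof:* We have $D(x,E)=\tilde Y(x,E)D(0,E)Y(x,E)^{-1}$, where $Y,\tilde Y$ are the transfer matrices. By (7), $\|D(x,E)\|\le Ce^{C\sqrt{|x|}}$ for each $E>0$. Lagrange interpolation at finitely many positive energies extends this bound to each complex $E$.

Hence $D$ maps Weyl solutions to Weyl solutions. So $(\phi_+,\phi_-)$ and $(\tilde\phi_+,\tilde\phi_-)$ are related by a Möbius transformation determined by $D(0,E)$, which is real for real $E$. ∎

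We now turn to the transform which produces positons. Let $V\ne0$ be a real solution of (5) at $E_0>0$, with corresponding parameter $\lambda$. In terms of the Schwarzian variable, $V^2=(c_1\phi+c_2)^2/\phi_x$ with constants $c_1,c_2$.

Put $W_\pm=V\psi_{\pm,x}-V_x\psi_\pm$, with $\psi_\pm$ from (8). Then

$$W_{\pm,x}=-V\psi_\pm/\lambda,\qquad \psi_+W_-+\psi_-W_+=-2V_t/\lambda .\tag{12}$$

These identities show that the equations

$$N_x=V^2,\qquad N_t=\lambda^2W_+W_-=\lambda^2\big(pV_x^2-p_xVV_x-rV^2\big)\tag{13}$$

are compatible. Up to an additive constant, $N$ is $-\lambda^2$ times the Wronskian of $V$ and $\partial_\lambda V$. Thus the positon transform of order one in [4] is

$$\tilde p=p-(\log|N|)_{xt},\qquad \tilde q=q-2(\log|N|)_{xx}.\tag{14}$$

At fixed $t$ this is the double commutation method [16, 8]. We need to know that it preserves the class of regular solutions.

**Proposition 3.** *Let $p$ be a regular solution.*

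*(i) The transform (14) is a regular solution if and only if $N(\cdot,0)$ has no zeros. This means that*
$$N=c+\int_{-\infty}^xV^2\,dy\qquad\text{or}\qquad N=-c-\int_x^\infty V^2\,dy,\qquad c\ge0 .$$

*(ii) In that case $\tilde\tau=\tau$ and $\|\tilde q\|_2=\|q\|_2$. The eigenvalues other than $E_0$ are unchanged, and $E_0$ is an eigenvalue of $\tilde L$ if and only if $c>0$.*

*(iii) Every regular solution with a positon at $E_0$ is the transform (14) of a regular solution without that positon.*

*Proof:* Put $w=V^2/N$. Near a zero of $N$ the function $w$ is unbounded, so $\tilde q=q-2w_x$ is not locally integrable.

Suppose that $N(\cdot,0)$ has no zeros. By the symmetry $(x,t)\to(-x,-t)$ we may assume it is positive. Then $V$ is square integrable at $-\infty$. By (6), (10) and (13), the limit $c=N(-\infty,t)$ is independent of $t$, so $N>0$ for all times. Moreover (6) gives

$$\frac{V^2+V_x^2}{N}\le C\Big(1-\frac{N(x-1)}{N(x)}\Big)\le C .\tag{15}$$

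*The norm of $\tilde q$.* Put $b=VV_x/N$ and $d=V_x^2/N$, so that $b^2=wd$ and
$$w_x=2b-w^2,\qquad b_x=d+(q-E_0)w-bw,\qquad d_x=2(q-E_0)b-dw .$$
These relations give
$$\tilde q^2-q^2=-\Theta_x,\qquad \Theta=4d+4E_0w-4wb+\tfrac43w^3 .$$
By (15), $\Theta$ is bounded, hence $\tilde q\in L^2$. By (7) and (15), $\log N=O(\sqrt{|x|})$. Therefore $N(x-1)/N(x)\to1$ along sequences tending to $+\infty$ and to $-\infty$. Along them $\Theta\to0$, which proves $\|\tilde q\|_2=\|q\|_2$.

*The spectrum.* Differentiation shows that $v=V/N$ solves $\tilde Lv=E_0v$. It also shows that, if $L\psi=E\psi$ and $E\ne E_0$, then

$$\tilde\psi=\psi-v\,\frac{V\psi_x-V_x\psi}{E_0-E}\tag{16}$$

solves $\tilde L\tilde\psi=E\tilde\psi$. The matrix of (16) on Cauchy data has determinant $1$. Its entries are polynomials in $w$, $b$, $d$ and $(E_0-E)^{-1}$, so it is bounded in $x$. Hence the eigenvalues other than $E_0$ are unchanged, and $\tilde q\in\mathcal O$. Proposition 2, applied to this matrix times $E_0-E$, gives $\tilde\tau=\tau$.

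Since $v^2=-(1/N)_x$, the solution $v$ is square integrable at $+\infty$. It is the only such solution up to a factor, and it is square integrable at $-\infty$ exactly when $c>0$.

*The time evolution.* At $E=-\kappa^2$, formula (16) gives $\tilde\psi_\pm=\psi_\pm+\lambda vW_\pm$. These solutions decay at $\pm\infty$ and have Wronskian $2$. By (12) and (13),
$$2\tilde G(x,x;-\kappa^2)=\tilde\psi_+\tilde\psi_-=p-\frac{2VV_t}{N}+\frac{V^2N_t}{N^2}=\tilde p .$$
So $\tilde p$ is the positive function that corresponds to $\tilde q$ in Proposition 1. By (14), $\tilde q_t=2\tilde p_x$, and by (9) the right side is bounded in $L^2$ uniformly in $t$. Thus $\tilde q$ is continuous in $L^2$ and $\tilde p$ is a regular solution. This proves (i) and (ii).

For (iii), take for $V$ the eigenfunction and $c=0$. Then $\tilde p$ has no positon at $E_0$. Transform $\tilde p$ with the data $v$ and $-1/N$ at $t=0$. The result is a regular solution with the same initial value as $p$, so it equals $p$. ∎

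## 4 The Green function and the inverse problem

Denote by $\Delta(\tau)$ the set of real $E$ which satisfy (3), and put
$$a(s)=\frac1\pi\arcsin\tau(s),\qquad\text{so that}\qquad \frac{\tau}{\pi}\le a\le\frac{\tau}{2} .$$

Every Herglotz function $G$ has the exponential representation

$$\log G(z)=\text{const}+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)\xi(s)\,ds,\tag{17}$$

where the constant is real and $\xi(s)=\frac1\pi\arg G(s+i0)$ is the Krein function [11, 17]. For $G(z)=G(x,x;z)$, with the Weyl functions taken at $x$, we have
$$\sin\pi\xi=\frac{\operatorname{Im}m_++\operatorname{Im}m_-}{|m_++m_-|}\ge\tau .$$
Therefore

$$a\le\xi\le1-a .\tag{18}$$

We shall use the following result of Killip and Simon [12, Theorems 1.2 and 1.3]. Let $\rho_0$ have density $\sqrt s/\pi$ on $(0,\infty)$. For a positive measure $\rho$ on $\mathbb R$, define the signed measure $\nu$ on $(1,\infty)$ and the function $\nu^*$ by
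$$\frac2\pi\int f(k^2)\,k\,d\nu(k)=\int f\,d(\rho-\rho_0),\qquad \nu^*(k)=\sup_{0<\ell\le1}\frac{|\nu|([k-\ell,k+\ell])}{2\ell}.$$
Then $\rho$ is the measure of the Weyl function $m$ of a potential in $L^2(0,\infty)$ if and only if the following three conditions hold.

- **(K1)** The support of $\rho$ consists of $[0,\infty)$ and at most countably many points $e_j<0$, with $\sum|e_j|^{3/2}<\infty$.
- **(K2)** With $\omega=d\rho_{ac}/d\rho_0$, one has $\int_0^\infty\log\big[\frac14(\omega+2+\omega^{-1})\big]\sqrt s\,ds<\infty$.
- **(K3)** $\int_1^\infty\log\big[1+(\nu^*(k)/k)^2\big]k^2\,dk<\infty$.

In that case one also has

$$\int_0^\infty\log\frac{|m(k^2+i0)+ik|^2}{4k\operatorname{Im}m(k^2+i0)}\,k^2\,dk<\infty .\tag{19}$$

**Proposition 4.** *Let $q$ be real, locally integrable and limit point at both ends, and define $\tau$ by the last expression in (11). Then every eigenvalue of $L$ belongs to $\Delta(\tau)$. If $q\in L^2$, then in addition*

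$$\int_0^\infty\log\frac1{\tau(s)}\,\sqrt s\,ds<\infty .\tag{20}$$

*Proof:* Let $\psi$ be a real normalized eigenfunction at $E$, and choose $x$ with $\psi(x)\neq0$. Then $\varepsilon|G(x,x;E+i\varepsilon)|\to\psi(x)^2$ as $\varepsilon\downarrow0$. By (18),
$$(\xi-\tfrac12)(s-E)\le(\tfrac12-a)|s-E| .$$
Inserting this in (17), we obtain
$$\log\big(\varepsilon|G(x,x;E+i\varepsilon)|\big)\le O(1)-\int_{E-1}^{E+1}\frac{a(s)\,|s-E|}{(s-E)^2+\varepsilon^2}\,ds .$$
The left side has a finite limit, so monotone convergence gives (3).

The bound (20) is a form of the estimate of Deift and Killip [18]. To derive it, let $2\alpha_+$ and $2\alpha_-$ be the hyperbolic distances from $ik$ to $m_+$ and to $-\bar m_-$. Then $\cosh^2\alpha_\pm$ is the fraction in (19) for $m_\pm$. Also, $1/\tau$ is the hyperbolic cosine of half the distance from $m_+$ to $-\bar m_-$. The triangle inequality gives
$$1/\tau\le\cosh(\alpha_++\alpha_-)\le\cosh^2\alpha_+\cosh^2\alpha_- ,$$
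and (19) completes the proof. ∎

From now on $\tau$ satisfies (20) and vanishes on $(-\infty,0)$. Suppose that $\xi$ satisfies (18) and vanishes near $-\infty$. Put $\beta=\xi-\frac12\chi_{(0,\infty)}$. For $s>0$,
$$\beta^2\le(\tfrac12-a)^2\le\tfrac14(1-\tau)\le\tfrac14\log(1/\tau).$$
Hence $\beta\in L^2(|s|^{1/2}ds)$, and

$$G(z)=\frac{e^{g(z)}}{2\sqrt{-z}},\qquad g(z)=\int\frac{\beta(s)}{s-z}\,ds,\tag{21}$$

is a Herglotz function with Krein function $\xi$. By the Cauchy-Schwarz inequality, $g(iy)=O(y^{-3/4})$ as $y\to\infty$.

Weyl functions satisfy $m_\pm(iy)=i\sqrt{iy}+o(1)$ [19]. This fixes the constant in (17), so $G(x,x;z)$ has the form (21) for every $q\in L^2$. We now prove a converse.

**Proposition 5.** *Let $A\subset\mathbb R$ be a Borel set. Suppose that its negative part is an at most countable union of intervals $(E_j,E_j')$, with $E_1<E_1'<E_2<\dots\le0$ and $\sum|E_j|^{3/2}<\infty$. Put $\xi=1-a$ on $A$ and $\xi=a$ elsewhere. Define $G$ by (21), and let $\mu$ be its measure.*

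*Then there is $q\in L^2$ with invariant $\tau$ and $G(0,0;z)=G(z)$, such that the singular part of the spectral measure of $L$ is equivalent to $\mu_s$.*

*Proof:* Consider the Herglotz function $m=-1/(2G)=i\sqrt z\,e^{-g}$, and let $\rho=\rho_{ac}+\rho_s$ be its measure. We first check (K1)-(K3) for $\rho$.

Since $\beta\in L^2(\mathbb R)$, the function $g$ is the Poisson integral of its boundary values $\eta+i\pi\beta$, where $\eta$ is a multiple of the Hilbert transform of $\beta$. The weights $|s|^{\pm1/2}$ are Muckenhoupt $A_2$ weights. So the Hilbert transform and the Hardy-Littlewood maximal operator $\mathcal M$ are bounded on $L^2(|s|^{\pm1/2}ds)$ [20]. It follows that $\eta$ and
$$g^*(s)=\sup_{\delta>0}|g(s+i\delta)|$$
belong to $L^2(|s|^{1/2}ds)$.

On the negative axis $\rho$ consists of atoms at the points $E_j'<0$. On the positive axis $\omega=e^{-\eta}\cos\pi\beta=e^{-\eta}\tau>0$ almost everywhere. This gives (K1). Condition (K2) follows from
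$$\log\tfrac14(\omega+2+\omega^{-1})=2\log\cosh\tfrac12\big(\eta+\log\tfrac1\tau\big)\le\log\tfrac1\tau+\tfrac14\eta^2 .$$

For (K3), note that the negative part of $\rho-\rho_0$ has density at most $f/\pi$, where
$$f=\sqrt s\,\big(|\eta|+1-\tau\big)\chi_{(0,\infty)}\in L^2(|s|^{-1/2}ds).$$
Let $E=k^2\ge1$, $0<\delta\le3k$ and $z=E+i\delta$. Write $|\rho-\rho_0|$ as $\rho-\rho_0$ plus twice its negative part. Then
$$\begin{aligned}\frac{|\rho-\rho_0|([E-\delta,E+\delta])}{\delta}&\le2\int\frac{\delta\,d|\rho-\rho_0|(s)}{(s-E)^2+\delta^2}\\&\le2\,|m(z)-i\sqrt z|+C\mathcal Mf(E)\\&\le Ck\big(e^{g^*(E)}-1\big)+C\mathcal Mf(E).\end{aligned}$$

For $\ell\le1$, squaring maps $[k-\ell,k+\ell]\cap(1,\infty)$ into $[E-3k\ell,E+3k\ell]$, and $\sqrt s\ge k/2$ on the image. Hence
$$\nu^*(k)/k\le C\big(e^{g^*(E)}-1\big)+C\,\mathcal Mf(E)/k .$$
Since $\log[1+C(e^u-1)^2]\le C'u^2$ for $u\ge0$, the integral in (K3) is at most
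$$C\int_1^\infty\Big(g^*(E)^2\sqrt E+\frac{(\mathcal Mf(E))^2}{\sqrt E}\Big)dE<\infty .$$

Now we give the whole singular part to one half-line:
$$\rho_+=\rho_{ac}+2\rho_s,\qquad \rho_-=\rho_{ac}.$$
These measures have the same density as $\rho$, and $|\rho_\pm-\rho_0|\le2|\rho-\rho_0|$. So both satisfy (K1)-(K3) and come from potentials $q_\pm\in L^2(0,\infty)$. Put $q(\pm x)=q_\pm(x)$ for $x>0$.

The functions $m_++m_-$ and $2m$ have the same measure, and their difference tends to $0$ along the imaginary axis. Hence they are equal, and $G(0,0;z)=G(z)$. Moreover $\operatorname{Im}m_\pm=\operatorname{Im}m$ almost everywhere on the real axis. So the invariant of $q$ is $\operatorname{Im}m/|m|=\sin\pi\xi=\tau$.

It remains to identify the singular spectrum. Let $\mathcal H$ be the closed span of the functions $G(\cdot,0;z)$, $z\notin\mathbb R$. It reduces $L$, and on it $L$ has spectral measure $\mu$.

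Let $L_D$ be the operator with a Dirichlet condition at $x=0$. The difference of the resolvents of $L$ and $L_D$ has rank one and vanishes on $\mathcal H^\perp$. In the spectral representation $L^2(\rho_+)\oplus L^2(\rho_-)$ of $L_D$, the function $G(\cdot,0;z)$ is a multiple of $\big((s-z)^{-1},(s-z)^{-1}\big)$.

So $(f_+,f_-)\in\mathcal H^\perp$ implies $f_+\rho_++f_-\rho_-=0$. As $\rho_-$ is absolutely continuous, $f_+$ vanishes almost everywhere with respect to $\rho_s$. Thus $L$ is absolutely continuous on $\mathcal H^\perp$. ∎

## 5 On the regular positon solutions of the ACH and CH equations

We can now prove the main result.

**Proposition 6.** *Let $\tau:\mathbb R\to[0,1]$ be measurable and vanish on $(-\infty,0)$. Let $S\subset(-\kappa^2,\infty)$ be at most countable. There is a regular solution of the ACH equation with invariant $\tau$, whose Lax operator has exactly $S$ as its set of eigenvalues, if and only if*

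$$\int_0^\infty\log\frac1\tau\,\sqrt s\,ds<\infty,\qquad\sum_{E\in S,\ E<0}|E|^{3/2}<\infty,\qquad S\subset\Delta(\tau).\tag{22}$$

*Suppose that (22) holds, and let $\sigma$ be a finite singular measure carried by $\Delta(\tau)$, with set of atoms $S$ and with no other mass on $(-\infty,0)$. Then the solution can be chosen so that the singular spectral measure of $L$, restricted to $\Delta(\tau)$, is equivalent to $\sigma$.*

*Proof:* Necessity follows from Proposition 4 and the Lieb-Thirring inequality $\sum_{E<0}|E|^{3/2}\le\frac3{16}\|q\|_2^2$.

For sufficiency take $\sigma$ as in the statement, for example $\sigma=\sum_n2^{-n}\delta_{s_n}$ with $S=\{s_n\}$. Put
$$F(z)=1+\int\frac{d\sigma(s)}{s-z}.$$
Since $\sigma$ is singular, the boundary values of $F$ are real almost everywhere. So its Krein function is the indicator of the set $A$ where $F(s+i0)<0$.

On the negative axis $F$ is meromorphic, positive to the left of its first pole, and increasing between poles. Therefore $A$ satisfies the hypothesis of Proposition 5, the $E_j$ being the negative points of $S$. Let $G$, $\mu$ and $q$ be given by that proposition.

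We have $|\xi-\chi_A|=a\le\tau/2$. Apply (17) to $G$ and to $F$. For every $E\in\Delta(\tau)$, dominated convergence gives

$$\lim_{\varepsilon\downarrow0}\frac{G(E+i\varepsilon)}{F(E+i\varepsilon)}\in(0,\infty).\tag{23}$$

The mass of $\mu$ at $E$ is $\lim\varepsilon|G(E+i\varepsilon)|$, and likewise for $\sigma$ and $F$. So $\mu$ and $\sigma$ have the same atoms in $\Delta(\tau)$. By Proposition 5 the atoms of $\mu$ are the eigenvalues of $L$, and by Proposition 4 none of them lies outside $\Delta(\tau)$. Hence the set of eigenvalues is exactly $S$.

Poltoratski's theorem [21], in the form [11, Theorem 2.1], states that
$$\frac{G}{G+F}(E+i\varepsilon)\to\frac{d\mu}{d(\mu+\sigma)}(E)$$
almost everywhere with respect to $\mu_s+\sigma$. By (23) this limit lies strictly between $0$ and $1$ on $\Delta(\tau)$. So $\mu_s$ and $\sigma$ are equivalent there.

Finally, the negative spectrum of $L$ is $S\cap(-\infty,0)$, so $q\in\mathcal O$. By Proposition 1, $q$ generates a global regular solution, which keeps all these properties for every $t$. ∎

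The invariant also limits how strongly a positon eigenfunction can concentrate.

**Proposition 7.** *Let a regular solution with invariant $\tau$ carry a positon of energy $E$, with real normalized eigenfunction $\psi$. Then for all $x$ and $t$*

$$\psi(x,t)^2\le\frac{\sqrt E}2\exp\Big(-\frac1\pi\int_0^{2E}\frac{\arcsin\tau(s)}{|s-E|}\,ds+\frac1\pi\int_{2E}^\infty\frac{\arccos\tau(s)}{s-E}\,ds\Big).\tag{24}$$

*For every $\tau$ satisfying (20) and every positive $E\in\Delta(\tau)$, equality holds at $x=t=0$ for some regular solution with invariant $\tau$.*

*Proof:* By (21),
$$\psi^2=\lim_{\varepsilon\downarrow0}\frac{\varepsilon}{2\sqrt E}\exp\int\frac{\beta(s)(s-E)}{(s-E)^2+\varepsilon^2}\,ds .$$
For $s<0$ the integrand is non-positive. For $s>0$ we have $\beta(s)(s-E)\le(\frac12-a)|s-E|$. The term $\frac12$, integrated over $(0,2E)$, contributes the factor $\sqrt{1+E^2/\varepsilon^2}$. Passing to the limit gives (24).

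All these inequalities are equalities for the potential of Proposition 5 with $A=(E,\infty)$. That potential has no negative spectrum, so it lies in $\mathcal O$. ∎

Propositions 3 and 6 together settle when the BT is regular. For $\tau$ satisfying (20), some solution with invariant $\tau$ admits a regular positon transform at $E_0$ if and only if $E_0\in\Delta(\tau)$.

The constant solution used in [4] and all multi-solitons have $\tau=1$ on $(0,\infty)$. By Propositions 2 and 4, no Darboux-Crum transform of these solutions, of any order, is a regular solution carrying a positon.

Total reflection at $E$ is not sufficient. If $\tau(s)=\big|\log|s-E|\big|^{-\alpha}$ near $E$, with $\alpha>0$, then a positon at $E$ is possible exactly when $\alpha>1$. On the other hand, a zero $|s-E|^\gamma$ of any order $\gamma>0$ is enough.

As an example with many positons, take any sequence of energies $s_n>0$, dense if one wishes, and put
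$$\tau(s)=\prod_n\min\Big(1,\frac{|s-s_n|}{\delta_n}\Big)\quad(s>0),\qquad\delta_n=\frac{2^{-n}}{\sqrt{1+s_n}} .$$
Then (22) holds with $S=\{s_n\}$, so there is a global regular solution with exactly these positons. If $S$ is bounded, then $\tau=1$ at high energies, i.e. $L$ is reflectionless there. In that case the solution is real analytic in $x$, by [22].

The results carry over to the CH equation
$$n_t+un_X+2u_Xn=0,\qquad n=u-u_{XX}.$$
Its solutions with $n>0$ correspond to those of (1) through $n=p^2$ and $dx=\frac12p\,(dX-u\,dt)$ [2, 3]. The substitution $V=\sqrt p\,Z$ turns $LV=EV$ into
$$Z_{XX}=\big(\tfrac14-\zeta n\big)Z,\qquad \zeta=\tfrac14(E+\kappa^2).$$
It preserves square integrability and acts on Cauchy data by a real matrix. So Proposition 6 holds, with $E=4\zeta-\kappa^2$, for the CH solutions with $n>0$ and $n-h^2\in H^2$.

Since $\kappa$ can be taken arbitrarily large, (22) also describes the possible pairs $(\tau,S)$ for all real KdV initial data in $L^2$.

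We do not claim that (3) is necessary for singular continuous spectrum. The solutions in Proposition 6 come from an inverse spectral theorem and are not given in closed form.

## References

[1] J. Weiss, J. Math. Phys. 24 (1983) 1405.

[2] J. Schiff, The Camassa-Holm equation: a loop group approach, Physica D 121 (1998) 24.

[3] A. N. W. Hone, The associated Camassa-Holm equation and the KdV equation, J. Phys. A 32 (1999) L307.

[4] R. Ivanov, Conformal properties and Bäcklund transform for the associated Camassa-Holm equation, arXiv:nlin/0507005.

[5] A. G. Rasin, J. Schiff, Bäcklund transformations for the Camassa-Holm equation, arXiv:1508.05636.

[6] B. Xia, R. Zhou, Z. Qiao, Darboux transformation and multi-soliton solutions of the Camassa-Holm equation and modified Camassa-Holm equation, arXiv:1506.08639.

[7] V. B. Matveev, Positons: slowly decreasing analogues of solitons, Theor. Math. Phys. 131 (2002) 483.

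[8] A. Rybkin, Norming constants of embedded bound states and bounded positon solutions of the Korteweg-de Vries equation, arXiv:2112.08574.

[9] S. N. Naboko, Theor. Math. Phys. 68 (1986) 646.

[10] B. Simon, Some Schrödinger operators with dense point spectrum, Proc. Amer. Math. Soc. 125 (1997) 203.

[11] A. Poltoratski, C. Remling, Reflectionless Herglotz functions and generalized Lyapunov exponents, arXiv:0805.4439.

[12] R. Killip, B. Simon, Sum rules and spectral measures of Schrödinger operators with $L^2$ potentials, Ann. of Math. 170 (2009) 739.

[13] G. Teschl, Mathematical Methods in Quantum Mechanics, 2nd ed., Amer. Math. Soc., 2014.

[14] R. Killip, M. Visan, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019) 249.

[15] C. Remling, Generalized reflection coefficients, Commun. Math. Phys. 337 (2015) 1011.

[16] F. Gesztesy, G. Teschl, On the double commutation method, Proc. Amer. Math. Soc. 124 (1996) 1831.

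[17] F. Gesztesy, B. Simon, The xi function, Acta Math. 176 (1996) 49.

[18] P. Deift, R. Killip, Commun. Math. Phys. 203 (1999) 341.

[19] F. V. Atkinson, On the location of the Weyl circles, Proc. Roy. Soc. Edinburgh A 88 (1981) 345.

[20] R. Hunt, B. Muckenhoupt, R. Wheeden, Trans. Amer. Math. Soc. 176 (1973) 227.

[21] A. Poltoratski, St. Petersburg Math. J. 5 (1994) 389.

[22] I. Hur, M. McBride, C. Remling, The Marchenko representation of reflectionless Jacobi and Schrödinger operators, Trans. Amer. Math. Soc. 368 (2016) 1251.
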